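\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\sdSet}{\mathsf{sdSet}}
\newcommand{\PreOp}{\mathsf{PreOp}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\Mul}{\mathsf{Mul}}

\title{A short proof of the comparison theorem for\\
equivariant dendroidal Segal spaces}
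\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonventre and Pereira showed that $G$-$\infty$-operads, complete equivariant
dendroidal Segal spaces and equivariant Segal operads are the fibrant objects
of three Quillen equivalent model categories. We give a shorter proof, in which
the last two model structures are obtained together from the first by means of
a realization functor built from cartesian products.

The proof includes the Dwyer--Kan description of the weak equivalences, and it
applies to every weak indexing system.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the homotopy theory of \emph{equivariant operads with norm
maps}. For a finite group $G$, such an operad has operations whose inputs form
a finite $H$-set for some $H\leq G$, and the indexing systems of Blumberg and
Hill \cite{BH15} prescribe which $H$-sets are allowed. Composites of these
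operations are indexed by $G$-trees.

Without a group, Cisinski and Moerdijk built a model structure on dendroidal
sets \cite{CM11} and then compared it with model structures on dendroidal
spaces and on preoperads \cite{CM13}, extending results on
$(\infty,1)$-categories from \cite{Rez01,JT07}. The equivariant version of the
first step is Pereira's model structure on the category $\dSet^G$ of
$G$-dendroidal sets \cite{Per18}. The equivariant version of the second step is
the following theorem, which collects the main results of
\cite[\S4.2, \S4.3, \S5.2, \S6]{BP20}. The terms in it depend on $\F$ and are
defined in \S\ref{PREL SEC}.

\begin{theorem}[Bonventre--Pereira]\label{MAIN THM}
Let $G$ be a finite group and $\F$ a weak indexing system.
\begin{itemize}
\item[(i)] The category $\sdSet^G$ of $G$-dendroidal spaces has a combinatorial
model structure whose cofibrations are the normal monomorphisms and whose
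fibrant objects are the complete dendroidal Segal spaces.
\item[(ii)] The full subcategory $\PreOp^G$ of $G$-preoperads has a
combinatorial model structure whose cofibrations and weak equivalences are the
maps that are such in $\sdSet^G$. Its fibrant objects are the Reedy fibrant
Segal operads.
\item[(iii)] The inclusions $c_!\colon\dSet^G\to\sdSet^G$ and
$\gamma^*\colon\PreOp^G\to\sdSet^G$ are left Quillen equivalences.
\item[(iv)] A map between dendroidal Segal spaces is a weak equivalence iff it
is fully faithful and essentially surjective.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof. We take as given the model structure on
$\dSet^G$, without which (iii) cannot be stated, and we use no result of
\cite{BP20}. Two observations account for most of the savings.

The first is that $\dSet^G$ has cosimplicial resolutions given by the
\emph{cartesian} product. Let $Q^n$ be the dendroidal set whose dendrices are
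trees with edges labelled arbitrarily by $0,\dots,n$. Then $A\times Q^n\to A$
is a trivial fibration for every $A$, for a reason that involves neither the
shape of trees nor isotropy. The $Q^n$ define a realization functor
$t_!\colon\sdSet^G\to\dSet^G$, and we \emph{define} the weak equivalences to be
the maps that $t_!$ sends to weak equivalences. One argument then produces both
model structures, and one more produces both Quillen equivalences.

The second is that the spaces of operations of a dendroidal Segal space $X$ can
be computed from its dendroidal set of vertices $X_0$, whether or not $X$ is
complete. Both computations are found in a single bisimplicial set, obtained by
grafting a corolla onto linear trees. It follows that \emph{every} fibrant
replacement of $X$ is fully faithful and essentially surjective, so there is no
need to construct a completion. Part (iv) and the two descriptions of fibrant
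objects are short consequences.

Table \ref{TABLE} compares this with \cite{BP20}, which to our knowledge is the
only earlier proof.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|p{0.19\textwidth}|p{0.40\textwidth}|p{0.29\textwidth}|}
\hline
step & in \cite{BP20} & here \\ \hline
Segal cores and inner horns &
characteristic edge lemma &
one partition of the faces of a tree (Lemma \ref{FILT LEM}) \\ \hline
model structures, Quillen equivalences &
equivariant generalized Reedy structures, joint Bousfield localization,
tensor products, Smith's theorem &
Smith's theorem applied to $t_!$ (Theorems \ref{EXIST THM}, \ref{QE THM})
\\ \hline
Dwyer--Kan equivalences, fibrant objects &
homotopy genuine operads, tensor products, Rezk completion, fibrancy of
diagonals &
one bisimplicial set (Proposition \ref{MAP PROP}) and a retract argument
\\ \hline
\end{tabular}
\caption{The tools used by the two proofs.}\label{TABLE}
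\end{table}

Several ingredients come from earlier work. The functor $t_!$ extends the total
space functor of Joyal and Tierney \cite{JT07}, who used it to compare two
model structures that were already known to exist. Cylinders given by the
product with an injective object are basic to Cisinski's theory \cite{Cis06},
which Ara applied to a similar comparison in \cite{Ara14}. Model structures on
simplicial objects whose weak equivalences are detected by realization go back
to \cite{Dug01,RSS01}. Our model for spaces of operations is a dendroidal form
of the one-sided mapping spaces of \cite[\S1.2.2]{Lur09} and \cite{DS11}; see
\cite{HM22} for spaces of operations in non-equivariant dendroidal sets.
Lastly, Moser and Nuiten \cite{MN24}, and in the dendroidal case Candeias and
Guti\'errez \cite{CG26}, avoid completion in a different sense, by building
other (non-equivariant) model structures in which all Segal spaces are fibrant.
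Smaller debts are recorded where they occur.

\medskip

The sections are arranged as follows.

\S\ref{PREL SEC} fixes definitions and states the results that we quote.

\S\ref{ANODYNE SEC} compares Segal cores with inner horns.

\S\ref{QE SEC} introduces $t_!$, builds the two model structures, and proves
Theorem \ref{MAIN THM}(iii).

\S\ref{SEGAL SEC} proves Theorem \ref{MAIN THM}(iv) and identifies the fibrant
objects, completing (i) and (ii).

\S\ref{JOINT SEC} checks that our model structure on $\sdSet^G$ and our notion
of completeness agree with those of \cite{BP20}. That paper also has results on
orbital horns, genuine equivariant operads and general equivariant Reedy
categories, which we neither need nor reprove.

\section{Preliminaries}\label{PREL SEC}

\subsection{Trees and $G$-trees}

Let $\Omega$ be the category of trees of \cite{MW07}. For $U\in\Omega$ we write
$\boldsymbol{E}(U)$ for its set of edges and $|U|$ for its number of vertices.
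The linear trees give an inclusion $\iota\colon\Delta\to\Omega$, and
$\eta=[0]$. Maps in $\Omega$ factor, uniquely up to isomorphism, as a
degeneracy followed by an inner face followed by an outer face. Thus every
dendrex of $\Omega[U]$ is a degeneracy of a unique face of $U$, and every face
is uniquely of the form $V-D$, where $V$ is a subtree (that is, an outer face)
of $U$ and $D$ is a set of inner edges of $V$, which are contracted.

A \emph{$G$-tree} is a forest with a $G$-action that is transitive on
components. It has the form $T\simeq G\cdot_H T_*$ for a tree $T_*$ with an
action of some $H\leq G$, and we put $|T|=|T_*|$. We call $T$ a \emph{stick} if
$|T|=0$ and a \emph{corolla} if $|T|=1$. The $G$-trees and equivariant maps of
forests form the category $\Omega_G$.

A \emph{weak indexing system} is a full subcategory
$\Omega_\F\subseteq\Omega_G$ with two properties. It is a \emph{sieve}: if
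$S\to T$ is a map and $T\in\Omega_\F$, then $S\in\Omega_\F$. And a $G$-tree
belongs to it iff the corollas at all of its vertex orbits do; in particular it
contains the sticks. \emph{We fix $\F$ for the whole paper and omit it from the
terminology.} The basic case is $\Omega_\F=\Omega_G$.

\subsection{Equivariant dendroidal sets}

Let $\dSet^G=\mathsf{Set}^{\Omega^{op}\times G}$. For $T\simeq G\cdot_HT_*$ put
$\Omega[T]=G\cdot_H\Omega[T_*]$. We use three kinds of subobjects of
$\Omega[T]$, each induced from a union of faces of $T_*$:
\begin{itemize}
\item the \emph{boundary} $\partial\Omega[T]$, from all faces except $T_*$;
\item the \emph{Segal core} $Sc[T]$, from the subtrees with no inner edges;
\item for a non-empty $H$-invariant set $E$ of inner edges of $T_*$, the
\emph{inner horn} $\Lambda^E[T]$, from all faces except the $T_*-D$ with
$D\subseteq E$. It is \emph{generating} if $E$ is a single orbit.
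\end{itemize}
From now on these are considered only for $T\in\Omega_\F$. Write
$\delta_T\colon\partial\Omega[T]\to\Omega[T]$ and
$\sigma_T\colon Sc[T]\to\Omega[T]$ for the inclusions.

A class of maps is \emph{saturated} if pushouts, transfinite composites and
retracts of its members belong to it. The \emph{normal monomorphisms} are the
saturation of the $\delta_T$, and $A$ is \emph{normal} if $\emptyset\to A$ is a
normal monomorphism. Call a subgroup of $G\times\mathsf{Aut}(U)$
\emph{admissible} if it is the graph of an action of some $H\leq G$ on $U$ with
$G\cdot_HU\in\Omega_\F$. By the sieve condition, subgroups of admissible groups
are admissible. We write $\square$ for the pushout product with respect to the
cartesian product. The next lemma is standard (cf.\ \cite[\S6, \S9]{Per18}).

\begin{lemma}\label{NORMAL LEM}
\begin{itemize}
\item[(i)] A monomorphism $A\to B$ is normal iff every
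$b\in B(U)\setminus A(U)$ has admissible isotropy in $G\times\mathsf{Aut}(U)$.
In that case $B$ is built from $A$ by attaching one $\delta_T$, with $T_*=U$,
for each orbit of non-degenerate such $b$.
\item[(ii)] An object that maps to a normal object is normal. A monomorphism
with normal target is normal. If $k$ is a monomorphism and $i$ is a normal
monomorphism, then $k\pp i$ is a normal monomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
The monomorphisms satisfying the isotropy condition form a saturated class. It
contains $\delta_T$. Indeed, no non-trivial automorphism of $U$ fixes a dendrex
$u\colon U\to T$, so the isotropy of $u$ is the graph of an action of some $H$,
and $u$ extends to a map $G\cdot_HU\to T$. Conversely, adjoin to $A$ the
missing non-degenerate dendrices in order of increasing $|U|$. By the
Eilenberg--Zilber lemma for $\Omega$ \cite[\S6]{BM11}, an orbit with isotropy
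$\Gamma$ is attached by a pushout of
$(G\cdot\partial\Omega[U]\to G\cdot\Omega[U])/\Gamma$. For admissible $\Gamma$
this map is $\delta_{G\cdot_HU}$.

Part (ii) follows because maps can only enlarge isotropy groups.
\end{proof}

\begin{theorem}[{\cite[Thms.\ 2.1, 2.2, Prop.\ 8.8, \S9]{Per18}}]\label{PER THM}
There is a cofibrantly generated model structure on $\dSet^G$ whose
cofibrations are the normal monomorphisms. The generating inner horn inclusions
are weak equivalences, and an object is fibrant iff it has the right lifting
property against them.
\end{theorem}

\begin{notation}
Let $J$ be the nerve of the contractible groupoid on $\{0,1\}$, regarded as a
dendroidal set. For $H\leq G$ we put $\eta_H=G/H\cdot\Omega[\eta]$ and
$J_H=G/H\cdot J$, and write $j_H\colon\eta_H\to J_H$ for the inclusion of $0$.
\end{notation}

\subsection{Simplicial objects and model categories}

Write $\delta_n\colon\partial\Delta[n]\to\Delta[n]$ for $n\geq0$, and
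$\lambda^k_n\colon\Lambda^k[n]\to\Delta[n]$ for $n\geq1$ and $0\leq k\leq n$.
The category $\sSet$ carries the Kan model structure. Besides the basic theory
of model categories \cite{Hov99}, we use the following facts.

\begin{itemize}
\item[(M1)] A map $X\to Y$ of simplicial objects in a cocomplete category is a
countable composite of pushouts of the maps $\delta_n\pp\ell_n$, where
$\ell_n\colon X_n\amalg_{L_nX}L_nY\to Y_n$ is the relative latching map
\cite[\S6]{RV14}.
\item[(M2)] A colimit preserving functor from $\sSet$ to a model category is
left Quillen if it sends monomorphisms to cofibrations and each
$\Delta[n]\to\Delta[0]$ to a weak equivalence \cite[Prop.\ 3.6.8]{Hov99}.
\item[(M3)] A map of bisimplicial sets that is a Kan equivalence for each fixed
value of one index induces a Kan equivalence on diagonals \cite[\S IV.1]{GJ99}.
\item[(M4)] Let $t$ be a colimit preserving functor from a locally presentable
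category $\M$ to a combinatorial model category, and let $I$ be a set of maps
in $\M$. Suppose $t$ sends $I$ to cofibrations, and sends the maps with the
right lifting property against $I$ to weak equivalences. Then $\M$ has a
combinatorial model structure with generating cofibrations $I$, in which $f$ is
a weak equivalence iff $tf$ is.
\end{itemize}
Fact (M4) is a case of J.~Smith's theorem \cite[Thm.\ 1.7, Prop.\ 1.15]{Bek00}.
Indeed, the proposed weak equivalences satisfy 2-out-of-3, are closed under
retracts, and are accessible by \cite[Cors.\ A.2.6.5, A.2.6.6]{Lur09}. The
proposed trivial cofibrations are the cofibrations that $t$ sends to trivial
cofibrations, so they form a saturated class.

\subsection{Dendroidal spaces and preoperads}

Let $\sdSet^G$ be the category of simplicial objects in $\dSet^G$. We call the
$X_n\in\dSet^G$ the \emph{rows} of $X$. The constant object functor $c_!$,
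which we often omit, is left adjoint to $X\mapsto X_0$. Simplicial sets are
regarded as objects of $\sdSet^G$ that are constant in the tree variable and
have trivial action.

For $A\in\dSet^G$ let $X(A)$ be the simplicial set $[n]\mapsto\dSet^G(A,X_n)$.
For $i\colon A\to B$ in $\dSet^G$ and $p\colon X\to Y$ in $\sdSet^G$ write
\[
\langle i,p\rangle\colon X(B)\to X(A)\times_{Y(A)}Y(B).
\]
If $k$ is a map in $\sSet$, then $p$ has the right lifting property against
$k\pp i$ iff $\langle i,p\rangle$ has it against $k$. We need the following
sets of maps, where $T\in\Omega_\F$ and $H\leq G$:
\[
\mathcal I=\{\delta_n\pp\delta_T\},\qquad
\mathcal R=\{\lambda^k_n\pp\delta_T\},\qquad
\mathcal S=\{\delta_n\pp\sigma_T\},\qquad
\mathcal C=\{\delta_n\pp j_H\}.
\]
Let $\mathcal I'\subset\mathcal I$ consist of the maps with $|T|\geq1$. The
\emph{normal monomorphisms} of $\sdSet^G$ are the saturation of $\mathcal I$.

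An object $X$ is a \emph{preoperad} if the $G$-simplicial set $X(\eta)$ is
discrete. Preoperads form a presheaf category $\PreOp^G$, and the inclusion
$\gamma^*$ into $\sdSet^G$ has both adjoints (cf.\ \cite[\S7]{CM13}). The left
adjoint $\gamma_!$ sends $X$ to the pushout of
\[
X\longleftarrow X(\eta)\times\Omega[\eta]\longrightarrow
\pi_0X(\eta)\times\Omega[\eta].
\]
In particular,
\begin{equation}\label{GAMMA EQ}
\text{if $f$ is an isomorphism at $\eta$, then $\gamma_!f$ is a pushout of $f$
in $\sdSet^G$.}
\end{equation}
The following generators are those of \cite{CM13,BP20}.

\begin{lemma}\label{GEN LEM}
A map in $\sdSet^G$ is a normal monomorphism iff its rows are, and then so are
its relative latching maps. The normal monomorphisms between preoperads are the
saturation in $\PreOp^G$ of
$\gamma_!\mathcal I'\cup\{\emptyset\to\eta_H\}_{H\leq G}$.
\end{lemma}

\begin{proof}
The maps in $\mathcal I$, hence those in its saturation, are rowwise normal. If
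$X\to Y$ is rowwise normal, then $\ell_n$ is the inclusion of the union of
$X_n$ and the degenerate simplices into $Y_n$. So $\ell_n$ is normal by Lemma
\ref{NORMAL LEM}(i), and (M1) shows that $X\to Y$ is normal. If $X\to Y$ is
also an isomorphism at $\eta$, then so is $\ell_n$, and only cells from
$\mathcal I'$ occur.

Now let $X\to Y$ be a normal monomorphism of preoperads. Adjoining one $\eta_H$
for each orbit of $Y(\eta)\setminus X(\eta)$ gives a factorization
$X\to X'\to Y$ whose second map is normal and an isomorphism at $\eta$. That
map lies in the saturation of $\mathcal I'$ and is unchanged by $\gamma_!$, so
it lies in the saturation of $\gamma_!\mathcal I'$. Conversely, the maps in
$\gamma_!\mathcal I'$ are normal by \eqref{GAMMA EQ}, and $\gamma^*$ preserves
colimits.
\end{proof}

\begin{definition}\label{SEGAL DEF}
A map $p$ in $\sdSet^G$ is a \emph{(dendroidal) Reedy fibration} if all
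$\langle\delta_T,p\rangle$ are Kan fibrations. A Reedy fibrant $X$ is a
\emph{(dendroidal) Segal space} if all $X(\Omega[T])\to X(Sc[T])$ are Kan
equivalences. A Segal space is \emph{complete} if all $X(J_H)\to X(\eta_H)$ are
Kan equivalences. A \emph{Reedy fibrant Segal operad} is a preoperad that is a
Segal space.
\end{definition}

Thus Reedy fibrant objects, Segal spaces and complete Segal spaces are defined
by the right lifting property against $\mathcal R$, against
$\mathcal R\cup\mathcal S$ and against $\mathcal R\cup\mathcal S\cup\mathcal C$,
respectively.

Let $X$ be a Segal space and $C\in\Omega_\F$ a corolla. A \emph{$C$-profile} is
a map $x\colon\partial\Omega[C]\to X_0$, and the \emph{space of operations}
$X(C;x)$ is the fiber over $x$ of the Kan fibration
$X(\Omega[C])\to X(\partial\Omega[C])$. For each $H\leq G$, the simplicial
space $\iota^*X^H\colon[m]\mapsto X(\Omega[G/H\cdot[m]])$ is a Segal space in
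the sense of Rezk, so it has a homotopy category $ho(\iota^*X^H)$
\cite[\S5]{Rez01}.

\begin{definition}\label{DK DEF}
A map $f\colon X\to Y$ of Segal spaces is \emph{fully faithful} if all
$X(C;x)\to Y(C;fx)$ are Kan equivalences. It is \emph{essentially surjective}
if all the functors $ho(\iota^*X^H)\to ho(\iota^*Y^H)$ are. A map with both
properties is a \emph{DK-equivalence}.
\end{definition}

\begin{remark}\label{ESS REM}
For a simplicial Segal space $W$, \cite[Thm.\ 6.2]{Rez01} says that
$W(J)\to W(\Delta[1])$ is a Kan equivalence onto the union of the components
made up of arrows invertible in $ho(W)$. It is also a Kan fibration, so its
image is that union. Hence $f$ is essentially surjective iff for every
$y\colon\eta_H\to Y_0$ there are $x\colon\eta_H\to X_0$ and a map $J_H\to Y_0$
with ends $fx$ and $y$.
\end{remark}

\section{Equivariant inner anodyne maps}\label{ANODYNE SEC}

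Theorem \ref{PER THM} is phrased in terms of inner horns and Definition
\ref{SEGAL DEF} in terms of Segal cores. Here we pass between the two, using
the following filtration.

\begin{lemma}\label{FILT LEM}
Each inclusion $Sc[T]\to\Lambda^E[T]$ is a finite composite of pushouts of
inner horn inclusions $\Lambda^{E'}[S]\to\Omega[S]$ with $S\in\Omega_\F$ and
$|S|<|T|$.
\end{lemma}

\begin{proof}
Write $T\simeq G\cdot_HT_*$. Consider the pairs $(W,E_W)$ of the following two
types:
\begin{itemize}
\item[(1)] $W$ is a proper subtree of $T_*$ with at least one inner edge, and
$E_W$ is the set of all its inner edges;
\item[(2)] $W=T_*-D'$ for a non-empty set $D'$ of inner edges disjoint from
$E$, and $E_W=E$.
\end{itemize}
In both cases $|W|<|T|$. Call $\{W-D: D\subseteq E_W\}$ the \emph{block} of
$W$. The blocks partition the faces of $T_*$ that lie in $\Lambda^E[T_*]$ but
not in $Sc[T_*]$. Indeed, such a face $V-D$ is in the block of $V$ if
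$V\neq T_*$, and in the block of $T_*-(D\setminus E)$ if $V=T_*$.

The group $H$ permutes the blocks. Order the orbits of blocks so that type (1)
precedes type (2), and so that $|W|$ is non-decreasing within each type. We
claim that a face of $W$ outside the block of $W$ lies in $Sc[T_*]$ or in an
earlier orbit. In type (1), such a face is $V-D$ for a proper subtree $V$ of
$W$, and $|V|<|W|$. In type (2), it is either $V-D$ with $V\neq T_*$, or
$T_*-D$ with $D\setminus E\supsetneq D'$. This proves the claim.

Now adjoin the orbits of blocks to $Sc[T_*]$ in this order. Let
$A\subset A'$ be the step that adjoins the orbit of $W$, and let $K\leq H$ be
the stabilizer of $W$. Then $K$ acts on $W$ and preserves $E_W$, and the claim
gives a square
\[
\begin{tikzcd}
H\cdot_K\Lambda^{E_W}[W] \ar[r] \ar[d] & A \ar[d] \\
H\cdot_K\Omega[W] \ar[r] & A'.
\end{tikzcd}
\]
Since the blocks are disjoint, the bottom map is a bijection between the
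complements of the two vertical inclusions. So the square is a pushout. Finally
apply $G\cdot_H(-)$. The $G$-tree $S=G\cdot_KW$ maps to $T$, and hence is in
$\Omega_\F$.
\end{proof}

As in \cite{BP20}, a saturated class of normal monomorphisms in $\dSet^G$ is
\emph{hypersaturated} if it has the following cancellation property: when $f$
and $gf$ are in the class and $g$ is a normal monomorphism, $g$ is in the
class.

\begin{example}\label{HYPER EX}
The trivial cofibrations of $\dSet^G$ are hypersaturated. For a Reedy fibration
$p$, so is the class $\mathcal K_p$ of normal monomorphisms $i$ such that the
Kan fibration $\langle i,p\rangle$ is trivial. It is saturated because it is
defined by a lifting property. Cancellation holds because
$\langle gf,p\rangle$ is $\langle g,p\rangle$ followed by a base change of
$\langle f,p\rangle$.
\end{example}

\begin{proposition}\label{HYPER PROP}
If a hypersaturated class contains all Segal core inclusions, or all generating
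inner horn inclusions, then it contains all Segal core inclusions and all inner
horn inclusions.
\end{proposition}

\begin{proof}
Induct on $|T|$. If $|T|\leq1$, then $\sigma_T$ is an isomorphism and there are
no inner horns. Otherwise consider $Sc[T]\to\Lambda^E[T]\to\Omega[T]$. For
every $E$ the first map is in the class, by Lemma \ref{FILT LEM} and induction.
The composite $\sigma_T$ is in the class, either by hypothesis or by taking $E$
to be a single orbit. By cancellation the second map is in the class for every
$E$.
\end{proof}

\begin{corollary}\label{HYPER COR}
Each $\sigma_T$ is a trivial cofibration in $\dSet^G$. If $X$ is a Segal space,
then $X_0$ is fibrant in $\dSet^G$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{HYPER PROP} to the trivial cofibrations and to
$\mathcal K_{X\to *}$. In the second case the maps
$X(\Omega[T])\to X(\Lambda^E[T])$ are trivial Kan fibrations, hence surjective
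on vertices.
\end{proof}

\begin{remark}
Proposition \ref{HYPER PROP} is due to \cite[Props.\ 2.4, 2.5]{CM13} for
trivial $G$ and to \cite[\S3.2]{BP20} in general. Our two types of blocks
correspond to two of the applications of the characteristic edge lemma made
there. They are the only ones needed here, and for them the control of isotropy
reduces to the disjointness of the blocks.
\end{remark}

\section{Quillen equivalences}\label{QE SEC}

This section builds the two model structures and compares them with $\dSet^G$.
Both cases are treated together, and $\M$ denotes either $\sdSet^G$ or
$\PreOp^G$.

\subsection{The realization functor}

Define a cosimplicial object $Q^\bullet$ of $\dSet^G$, with trivial action, by
\[
Q^n(U)=\{\text{functions }\boldsymbol{E}(U)\to\{0,\dots,n\}\}.
\]
A map $A\to Q^n$ is the same as a $G$-invariant function
$A(\eta)\to\{0,\dots,n\}$, and such functions extend along any monomorphism.
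Therefore
\begin{equation}\label{Q EQ}
A\times Q^n\to A\quad\text{is a trivial fibration for every $A\in\dSet^G$.}
\end{equation}
Note that $Q^0=*$, and that $A\times Q^1$ is a cylinder object for any normal
$A$. For example, $J_H=\eta_H\times Q^1$ is a cylinder object for $\eta_H$, and
$j_H$ is a trivial cofibration.

\begin{definition}\label{REAL DEF}
The \emph{realization} $t_!\colon\sdSet^G\to\dSet^G$ is the functor
\[
t_!X=\int^{[n]\in\Delta}X_n\times Q^n.
\]
A map $f$ in $\M$ is a \emph{weak equivalence} if $t_!f$ is a weak equivalence
in $\dSet^G$.
\end{definition}

The functor $t_!$ preserves colimits, and for $A\in\dSet^G$ there are natural
isomorphisms
\[
t_!\Delta[n]\simeq Q^n,\qquad t_!(X\times A)\simeq t_!X\times A,\qquad
t_!c_!A\simeq A.
\]
Hence $t_!(k\pp i)\simeq t_!k\pp i$ for $k$ in $\sSet$ and $i$ in $\dSet^G$.

\begin{remark}\label{P REM}
As in \cite{CM11}, choose a normal $P\in\dSet^G$ such that $P\to*$ is a trivial
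fibration. For $X\in\M$, the object $X\times P\in\M$ is normal. The rows and
the realization of $X\times P\to X$ are trivial fibrations. So $f$ is a weak
equivalence, or a rowwise weak equivalence, iff $f\times P$ is.
\end{remark}

\begin{proposition}\label{REAL PROP}
\begin{itemize}
\item[(i)] The functor $t_!$ preserves normal monomorphisms.
\item[(ii)] Rowwise weak equivalences are weak equivalences.
\item[(iii)] The maps in $\mathcal R$ are weak equivalences.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), the set $(t_!\partial\Delta[n])(U)$ is the colimit, over the non-empty
proper subsets $F\subset\{0,\dots,n\}$, of the sets of functions
$\boldsymbol{E}(U)\to F$. Each function comes from a smallest $F$, its image,
so $t_!\delta_n$ is a monomorphism. By Lemma \ref{NORMAL LEM}(ii),
$t_!\delta_n\pp i$ is normal whenever $i$ is. Taking $i=\delta_T$ gives (i).

For (ii), let $i$ be a trivial cofibration in $\dSet^G$. We show by induction
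on $n$ that the cofibration $t_!\delta_n\pp i$ is trivial. The map
$t_!\partial\Delta[n]\times i$ is a finite composite of pushouts of maps
$t_!\delta_m\pp i$ with $m<n$, so it is a trivial cofibration. The map
$Q^n\times i$ is a pushout of it followed by $t_!\delta_n\pp i$, and is a weak
equivalence by \eqref{Q EQ}. Now 2-out-of-3 completes the induction.

By (M1), $t_!$ therefore preserves the trivial cofibrations of the ordinary
Reedy model structure on $(\dSet^G)^{\Delta^{op}}$. Normal objects are
cofibrant in that structure by Lemma \ref{GEN LEM}. So Ken Brown's lemma gives
(ii) for maps between normal objects, and Remark \ref{P REM} gives it in
general.

For (iii), if $A$ is normal then $K\mapsto t_!(K\times A)$ is left Quillen by
(i), \eqref{Q EQ} and (M2). Thus $t_!\lambda^k_n\times\partial\Omega[T]$ and
$t_!\lambda^k_n\times\Omega[T]$ are trivial cofibrations. The second is a
pushout of the first followed by $t_!(\lambda^k_n\pp\delta_T)$, so 2-out-of-3
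applies again.
\end{proof}

The next lemma adapts an observation of \cite[\S2]{JT07}, which is also used in
\cite[\S4.2]{BP20}.

\begin{lemma}\label{ROW LEM}
If $X$ is Reedy fibrant, then the vertex maps $X_n\to X_0$ are trivial
fibrations, and $c_!X_0\to X$ is a weak equivalence. Hence a map $f$ between
Reedy fibrant objects is a weak equivalence iff $f_0$ is.
\end{lemma}

\begin{proof}
Lifting $X_n\to X_0$ against $\delta_T$ amounts to lifting the Kan fibration
$X(\Omega[T])\to X(\partial\Omega[T])$ against $\Delta[0]\to\Delta[n]$. This
gives the first claim. The rows of $c_!X_0\to X$ are sections of vertex maps,
so Proposition \ref{REAL PROP}(ii) applies.
\end{proof}

\subsection{The model structures}

\begin{theorem}\label{EXIST THM}
The normal monomorphisms and the weak equivalences are the cofibrations and
weak equivalences of a combinatorial model structure on $\M$.
\end{theorem}

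\begin{proof}
We apply (M4) to $t_!\colon\M\to\dSet^G$ and to the generating set
$\mathcal I$, or for preoperads that of Lemma \ref{GEN LEM}. By Proposition
\ref{REAL PROP}(i), it remains to show that a map $p\colon X\to Y$ with the
right lifting property against the normal monomorphisms of $\M$ is a weak
equivalence. We argue as in \cite[Lemma 8.12]{CM13}, but with the cartesian
cylinder.

The map $p\times P$ is a base change of $p$, so by Remark \ref{P REM} we may
assume that $X$ and $Y$ are normal. Then $p$ has a section $s$. The map
$X\amalg X\to X\times Q^1$ is a normal monomorphism in $\M$, so there is a lift
in the square
\[
\begin{tikzcd}[column sep=4em]
X\amalg X \ar[r,"{(id,\,sp)}"] \ar[d] & X \ar[d,"p"] \\
X\times Q^1 \ar[r,"p\circ pr"'] \ar[ru,dashed] & Y.
\end{tikzcd}
\]
Since $t_!(X\times Q^1)\simeq t_!X\times Q^1$ is a cylinder object for $t_!X$,
the map $t_!s$ is inverse to $t_!p$ in the homotopy category of $\dSet^G$. So
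$t_!p$ is a weak equivalence.
\end{proof}

\begin{notation}\label{J NOT}
Let
\[
\mathcal J_{\M}=
\begin{cases}
\mathcal R\cup\mathcal S\cup\mathcal C & \text{if }\M=\sdSet^G,\\
\gamma_!\mathcal R\cup\gamma_!\mathcal S\cup\{j_H\}_{H\leq G}
& \text{if }\M=\PreOp^G.
\end{cases}
\]
A map or object of $\M$ is \emph{$\mathcal J_\M$-injective} if it has the right
lifting property against $\mathcal J_\M$. In both cases
$\mathcal J_\M$-injective maps are Reedy fibrations. The
$\mathcal J_\M$-injective objects are the complete Segal spaces in the first
case. Since $j_H$ has a retraction, they are the Reedy fibrant Segal operads in
the second.
\end{notation}

\begin{lemma}\label{J LEM}
The maps in $\mathcal J_\M$ are trivial cofibrations in $\M$. Hence fibrations
and fibrant objects are $\mathcal J_\M$-injective.
\end{lemma}

\begin{proof}
The maps in $\mathcal R$, $\mathcal S$ and $\mathcal C$ are monomorphisms with
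normal target. Those in $\mathcal R$ are weak equivalences by Proposition
\ref{REAL PROP}(iii). Each row of $\delta_n\pp i$ is a coproduct of identities
and copies of $i$. As $\sigma_T$ and $j_H$ are trivial cofibrations, the maps
in $\mathcal S\cup\mathcal C$ are rowwise weak equivalences, and Proposition
\ref{REAL PROP}(ii) applies. This covers $\sdSet^G$, and also the maps
$j_H=\delta_0\pp j_H$.

By \eqref{GAMMA EQ}, the maps in $\gamma_!\mathcal R\cup\gamma_!\mathcal S$ are
pushouts of maps in $\mathcal R\cup\mathcal S$, with the possible exception of
the $\gamma_!(\lambda^k_n\times\eta_H)$. Those are isomorphisms, because
$\gamma_!(K\times\eta_H)=\pi_0K\times\eta_H$.
\end{proof}

\begin{theorem}\label{QE THM}
The functors
\[
\dSet^G\xrightarrow{\ c_!\ }\PreOp^G\xrightarrow{\ \gamma^*\ }\sdSet^G
\]
and their composite are left Quillen equivalences.
\end{theorem}

\begin{proof}
All three are left adjoints that preserve cofibrations. They preserve and
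reflect weak equivalences, since $t_!c_!\simeq id$. If $X\in\M$ is fibrant,
then it is Reedy fibrant by Lemma \ref{J LEM}, so the counit $c_!X_0\to X$ is a
weak equivalence by Lemma \ref{ROW LEM}. Thus $A\to X_0$ is a weak equivalence
iff its adjoint $c_!A\to X$ is. So $c_!\colon\dSet^G\to\M$ is a Quillen
equivalence for both choices of $\M$, and $\gamma^*$ is one by 2-out-of-3.
\end{proof}

\section{Equivariant dendroidal Segal spaces}\label{SEGAL SEC}

It remains to describe the weak equivalences between Segal spaces (Theorem
\ref{DK THM}) and the fibrant objects (Theorem \ref{FIB THM}). Both rest on
Corollary \ref{WEDK COR}, which says that weak equivalences between Segal
spaces are DK-equivalences. In view of Lemma \ref{ROW LEM}, the task is to read
the spaces of operations of $X$ off the single row $X_0$.

\subsection{Spaces of operations}

Fix a corolla $C\simeq G\cdot_HC_*$ in $\Omega_\F$. Let $C^m_*$ be the tree
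obtained by grafting the root of $C_*$ onto the leaf $0$ of the linear tree
$[m]$, and put $C^m=G\cdot_HC^m_*$. This is a cosimplicial $G$-tree with
$C^0=C$, and $C^m\in\Omega_\F$ since it maps to $C$. Collapsing the linear part
$L^m=G/H\cdot[m]$ gives
\[
\Sigma^m=\Omega[C^m]\amalg_{\Omega[L^m]}\eta_H.
\]
This is a cosimplicial object under $\partial\Omega[C]$, with
$\Sigma^0=\Omega[C]$. It determines an adjunction
\[
\Sigma_C\colon\sSet\rightleftarrows\partial\Omega[C]\downarrow\dSet^G
\colon\Mul_C,\qquad\Sigma_C\Delta[m]=\Sigma^m.
\]

\begin{lemma}\label{SUSP LEM}
\begin{itemize}
\item[(i)] The map $\Sigma^0\to\Sigma^m$ induced by the vertex $0$ lies in
every hypersaturated class that contains the Segal core inclusions.
\item[(ii)] The functor $\Sigma_C$ is left Quillen.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), consider the inclusions
\[
Sc[C^m]\to\Omega[C]\amalg_{\eta_H}\Omega[L^m]\to\Omega[C^m].
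\]
The first is a pushout of $\sigma_{L^m}$, so the second is in the class by
cancellation. Collapsing $\Omega[L^m]$ exhibits $\Sigma^0\to\Sigma^m$ as a
pushout of the second.

For (ii), we compute $\Sigma^m(U)$ through the projection $C^m\to C$. Let
$u\colon U\to C$ be a dendrex, and let $r$ be the root of the component in
which it lands. The only operation of $C$ with $r$ as an input is the identity.
So $u^{-1}(r)$ is empty, or is a chain of edges joined by unary vertices and
ending at the root of $U$. A lift of $u$ to $C^m$ is the same as a monotone map
$u^{-1}(r)\to[m]$.

If $u$ factors through a leaf, it has one lift. The lifts of the $u$ that
factor through a root make up $\Omega[L^m](U)$, so each such $u$ has one lift
after collapsing. For the remaining $u$, those outside $\partial\Omega[C]$, the
chain is non-empty, say $u^{-1}(r)\simeq[k(u)]$. We obtain a bijection
\[
(\Sigma_CK)(U)\simeq\partial\Omega[C](U)\amalg
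\coprod_{u\in\Omega[C](U)\setminus\partial\Omega[C](U)}K_{k(u)}
\]
for $K=\Delta[m]$, natural in $[m]$. Both sides preserve colimits as functors
of $K$ with values in sets under $\partial\Omega[C](U)$, so the bijection holds
naturally for all $K$.

Hence $\Sigma_C$ preserves monomorphisms. These are sent to normal
monomorphisms, since every $\Sigma_CK$ maps to the normal object $\Omega[C]$.
By (i) and Corollary \ref{HYPER COR}, $\Sigma^0\to\Sigma^m$ is a weak
equivalence, and so is its retraction $\Sigma^m\to\Sigma^0$. Now apply (M2).
\end{proof}

\begin{proposition}\label{MAP PROP}
Let $X$ be a Segal space and $x$ a $C$-profile. There is a zigzag of Kan
equivalences between $X(C;x)$ and $\Mul_C(X_0,x)$, natural in $(X,x)$.
\end{proposition}

\begin{proof}
The degeneracies of $x$ make $X$ a simplicial object under $\partial\Omega[C]$.
Consider the bisimplicial set
\[
\Phi_{m,n}=\{\text{maps }\Sigma^m\to X_n\text{ under }\partial\Omega[C]\}.
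\]
For fixed $m$, $\Phi_{m,\bullet}$ is the fiber of
$X(\Sigma^m)\to X(\partial\Omega[C])$ over $x$. The map
$\Phi_{m,\bullet}\to\Phi_{0,\bullet}$ induced by the vertex $0$ is a base
change of $X(\Sigma^m)\to X(\Sigma^0)$. So it is a trivial Kan fibration, by
Lemma \ref{SUSP LEM}(i) applied to $\mathcal K_{X\to*}$.

For fixed $n$, $\Phi_{\bullet,n}=\Mul_C(X_n,x)$. The vertex maps
$\Phi_{\bullet,n}\to\Phi_{\bullet,0}$ are trivial Kan fibrations by Lemmas
\ref{ROW LEM} and \ref{SUSP LEM}(ii).

The degeneracies $\Phi_{0,\bullet}\to\Phi_{m,\bullet}$ and
$\Phi_{\bullet,0}\to\Phi_{\bullet,n}$ are sections of these maps, hence Kan
equivalences. By (M3), so are both maps in
\[
X(C;x)=\Phi_{0,\bullet}\longrightarrow\operatorname{diag}\Phi
\longleftarrow\Phi_{\bullet,0}=\Mul_C(X_0,x).\qedhere
\]
\end{proof}

\begin{corollary}\label{WEDK COR}
A weak equivalence $f\colon X\to Y$ between Segal spaces is a DK-equivalence.
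\end{corollary}

\begin{proof}
By Lemma \ref{ROW LEM} and Corollary \ref{HYPER COR}, $f_0$ is a weak
equivalence between fibrant objects of $\dSet^G$. The right Quillen functors
$\Mul_C$ preserve such maps, so $f$ is fully faithful by Proposition
\ref{MAP PROP}. Moreover, $f_0$ induces a bijection on homotopy classes of maps
out of $\eta_H$, and these can be computed with the cylinder $J_H$. So $f$ is
essentially surjective by Remark \ref{ESS REM}.
\end{proof}

\subsection{Dwyer--Kan equivalences and fibrant objects}

\begin{remark}\label{PATH REM}
If $X$ is a complete Segal space, then
$X(\eta_H)\to X(J_H)\to X(\eta_H)\times X(\eta_H)$ factors the diagonal as a
Kan equivalence followed by a Kan fibration, naturally in $X$. So the fibers of
the second map are the path spaces of the Kan complex $X(\eta_H)$. In
particular, the two ends of a map $J_H\to X_0$ lie in the same component of
$X(\eta_H)$.
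\end{remark}

In the next lemma, (i) is a dendroidal version of a lemma in
\cite[\S2.2]{MN24}, and (ii) follows the argument of \cite[Prop.\ 7.6]{Rez01}.

\begin{lemma}\label{TRIV LEM}
Let $p\colon X\to Y$ be a fully faithful Reedy fibration between Segal spaces.
\begin{itemize}
\item[(i)] The map $p$ has the right lifting property against $\mathcal I'$.
\item[(ii)] If $X$ and $Y$ are complete and $p$ is essentially surjective, then
$p$ has the right lifting property against $\mathcal I$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we must show that the hypersaturated class $\mathcal K_p$ contains
$\delta_T$ when $|T|\geq1$. It contains the Segal core inclusions, by
2-out-of-3 and the Segal conditions for $X$ and $Y$. It contains $\delta_C$ for
a corolla $C$, since $\langle\delta_C,p\rangle$ is a map of Kan fibrations over
$X(\partial\Omega[C])$ that is a Kan equivalence on fibers. If $|T|\geq2$, then
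$Sc[T]\to\partial\Omega[T]$ is built from maps $\delta_S$ with
$1\leq|S|<|T|$, by Lemma \ref{NORMAL LEM}(i). By induction it lies in
$\mathcal K_p$, and by cancellation so does $\delta_T$.

For (ii), only the sticks remain, so we must show that the Kan fibration
$X(\eta_H)\to Y(\eta_H)$ is trivial. The normal monomorphism
$\eta_H\amalg\eta_H\to J_H$ is bijective at $\eta$, so it lies in
$\mathcal K_p$ by (i). By Remark \ref{PATH REM}, $X(\eta_H)\to Y(\eta_H)$
therefore induces Kan equivalences on all path spaces. Hence it is injective on
$\pi_0$ and bijective on all higher homotopy groups. It is surjective on
$\pi_0$ by Remarks \ref{ESS REM} and \ref{PATH REM}.
\end{proof}

\begin{theorem}\label{DK THM}
A map $f\colon X\to Y$ between Segal spaces is a weak equivalence iff it is a
DK-equivalence.
\end{theorem}

\begin{proof}
One direction is Corollary \ref{WEDK COR}. For the other, let $f$ be a
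DK-equivalence, and choose a square in $\sdSet^G$
\[
\begin{tikzcd}
X \ar[r,"u","\sim"'] \ar[d,"f"'] & X' \ar[d,two heads,"p"] \\
Y \ar[r,"v","\sim"'] & Y'
\end{tikzcd}
\]
with $u,v$ weak equivalences and $p$ a fibration between fibrant objects. By
Lemma \ref{J LEM}, $p$ is a Reedy fibration between complete Segal spaces. By
Corollary \ref{WEDK COR}, $u$ and $v$ are DK-equivalences, and hence so is
$pu=vf$. It follows that $p$ is essentially surjective, and that
$X'(C;x')\to Y'(C;px')$ is a Kan equivalence whenever $x'$ is in the image of
$u$.

These spaces are fibers of Kan fibrations, so the last condition depends only
on the component of $x'$ in $X'(\partial\Omega[C])$. Every component meets the
image of $u$. Indeed, $\partial\Omega[C]$ is a finite coproduct of objects
$\eta_H$, and each $X(\eta_H)\to X'(\eta_H)$ is surjective on $\pi_0$ by
Remarks \ref{ESS REM} and \ref{PATH REM}. So $p$ is fully faithful. By Lemma
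\ref{TRIV LEM}(ii) it is a trivial fibration, and thus $f$ is a weak
equivalence.
\end{proof}

\begin{theorem}\label{FIB THM}
A map in $\M$ with fibrant target is a fibration iff it is
$\mathcal J_\M$-injective. In particular, the fibrant objects of $\sdSet^G$ are
the complete Segal spaces, and those of $\PreOp^G$ are the Reedy fibrant Segal
operads.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{J LEM}. Let $f\colon X\to Y$ be
$\mathcal J_\M$-injective, with $Y$ fibrant. Factor $f$ as a weak equivalence
$X\to W$ followed by a fibration $q$, and then factor $X\to W$ by the small
object argument for $\mathcal J_\M$. This gives
\[
X\xrightarrow{\ i\ }Z\xrightarrow{\ p\ }W\xrightarrow{\ q\ }Y,
\]
where $i$ is in the saturation of $\mathcal J_\M$ and $p$ is
$\mathcal J_\M$-injective. By Lemma \ref{J LEM}, $i$ is a weak equivalence, so
$p$ is one too. The fibrant object $W$ is $\mathcal J_\M$-injective, and hence
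so is $Z$. Thus $p$ is a Reedy fibration between Segal spaces, and a
DK-equivalence by Corollary \ref{WEDK COR}.

We claim that $p$ is a trivial fibration in $\M$. For $\M=\sdSet^G$ this is
Lemma \ref{TRIV LEM}(ii). For $\M=\PreOp^G$, by Lemmas \ref{GEN LEM} and
\ref{TRIV LEM}(i) it is enough to lift each $w\colon\eta_H\to W$ to $Z$. By
Remark \ref{ESS REM} there is a map $J_H\to W$ with ends $pz$ and $w$, for some
$z\colon\eta_H\to Z$. Since $j_H\in\mathcal J_\M$, this map lifts to $Z$, and
the second end of the lift is a lift of $w$.

So $qp$ is a fibration. As $f=(qp)i$ has the right lifting property against
$i$, it is a retract of $qp$, and hence a fibration.
\end{proof}

Theorems \ref{EXIST THM}, \ref{QE THM}, \ref{DK THM} and \ref{FIB THM} together
prove Theorem \ref{MAIN THM}. For Segal categories, the description of the
fibrant objects goes back to Bergner \cite{Ber07}.

\section{Comparison with the joint Reedy model structure}\label{JOINT SEC}

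In \cite[\S4.2]{BP20} the model structure on $\sdSet^G$ is introduced as the
smallest common left Bousfield localization of two structures whose
cofibrations are the normal monomorphisms. In the first, the weak equivalences
are the rowwise ones. In the second, the fibrations are the Reedy fibrations of
Definition \ref{SEGAL DEF}, so the trivial cofibrations are the saturation of
$\mathcal R$. The following shows directly that our structure has this
universal property.

\begin{proposition}
Among the model structures on $\sdSet^G$ whose cofibrations are the normal
monomorphisms, and whose weak equivalences include the rowwise ones and the
maps in $\mathcal R$, that of Theorem \ref{EXIST THM} has the smallest class of
weak equivalences.
\end{proposition}

\begin{proof}
Our structure is of this kind by Proposition \ref{REAL PROP}. Let $Z$ be
fibrant in another such structure. The maps in $\mathcal S\cup\mathcal C$ are
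rowwise weak equivalences, so $Z$ has the right lifting property against
$\mathcal R\cup\mathcal S\cup\mathcal C$. By Theorem \ref{FIB THM} it is
fibrant in our structure. The two structures have the same cofibrations and
trivial fibrations, so they share cofibrant replacements and cylinder objects.
Hence they give the same sets $[X,Z]$ of maps in the homotopy category. Our
weak equivalences therefore induce bijections on $[-,Z]$ for all such $Z$, and
so are weak equivalences in the other structure.
\end{proof}

The model structure on $\PreOp^G$ is defined in \cite[\S4.3]{BP20} by
restricting cofibrations and weak equivalences from $\sdSet^G$, so it too
agrees with ours.

\begin{remark}
The completeness condition in \cite{BP20} asks that
$X(\Omega[T])\to X(\Omega[T]\otimes J)$ be a Kan equivalence for every
$T\in\Omega_\F$, where $\otimes$ is the tensor product of dendroidal sets.
Definition \ref{SEGAL DEF} asks this only for sticks. For a Segal space the two
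conditions agree. Indeed, the inclusion
$i\colon\Omega[T]\to\Omega[T]\otimes J$ is a trivial cofibration in $\dSet^G$
\cite[\S8.1, \S9]{Per18}, so each $\delta_n\pp i$ is a trivial cofibration in
$\sdSet^G$. If $X$ is complete in our sense, it is fibrant, and so
$X(\Omega[T]\otimes J)\to X(\Omega[T])$ is a trivial Kan fibration. The map in
question is a section of this one. The proof of Theorem \ref{MAIN THM} does not
use this remark.
\end{remark}

\end{document}
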